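\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Ha}{\mathcal H}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A linear law for vector fields with integer fluxes]{Global partial regularity and a linear law for minimal $L^p$-vector fields with integer fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

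\begin{document}

\begin{abstract}
Petrache proved that minimizers of the $L^p$-energy among vector fields with integer fluxes on $B^3$ are H\"older continuous outside a set with no interior accumulation point. We show that this set is finite, and that its cardinality is at most a constant times the total boundary flux $\int|\phi|$. The bound is sharp up to the constant. It holds in every dimension, in every bounded $C^1$ domain, and for all boundary data that are finite measures. For H\"older data in $C^{1,\alpha}$ domains we obtain H\"older continuity up to the boundary. We also extend the interior theorem from minimizers to all stationary solutions of the Euler equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The result}
Throughout the paper $n\ge2$ and $1<p<\frac n{n-1}$. An $L^p$-vector field has \emph{integer fluxes} if, for each center, its flux through almost every sphere is an integer. Petrache \cite[Theorem 1.1]{P} studied the minimizers of $\int_{B^3}|X|^p$ in this class, with prescribed normal component $\phi\in L^p(\partial B^3)$. He proved that they are locally H\"older continuous outside a set $\Sigma$ which is locally finite in the open ball. His theorem allows $\Sigma$ to accumulate at the boundary, and it does not estimate the size of $\Sigma$. We settle both points.

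We use a formulation of the problem which makes sense for general domains and data.

\begin{definition}\label{def:class}
A \emph{dipole sum} is a distribution $\sum_i(\delta_{P_i}-\delta_{N_i})$ on $\R^n$ with $\sum_i|P_i-N_i|<\infty$. A distribution on an open set $G$ is \emph{integral} if on each ball $B\Subset G$ it agrees with a dipole sum.

Let $\Omega\subset\R^n$ be a bounded connected Lipschitz domain, and let $\phi$ be a finite signed measure on $\partial\Omega$ with $\phi(\partial\Omega)\in\Z$. We denote by $L^p_{\Z,\phi}(\Omega)$ the set of those $X\in L^p(\R^n,\R^n)$ which vanish outside $\Omega$ and for which $\Div X+\phi$ is integral in $\R^n$. A \emph{minimizer} is a solution of
\begin{equation}\label{minpb}
\min\Big\{\int_\Omega|X|^p:\ X\in L^p_{\Z,\phi}(\Omega)\Big\}.
\end{equation}
\end{definition}

Minimizers exist, and for $\Omega=B^3$ and $\phi\in L^p(\partial B^3)$ this is exactly the problem of \cite{P} (see Section \ref{sec:bdry}). We write $\|\phi\|$ for the total variation, so that $\|\phi\|=\int_{\partial\Omega}|\phi|$ when $\phi$ is a function. The \emph{singular set} of $X$ is $\Sigma:=\Omega\cap\spt\Div X$. Our main theorem is a linear law for $\Sigma$.

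\begin{theorem}\label{mainthm}
Let $\Omega$ be of class $C^1$ and let $X$ be a minimizer of \eqref{minpb}. Then $X$ is locally H\"older continuous in $\Omega\setminus\Sigma$, the set $\Sigma$ is finite, and
\begin{equation}\label{linlaw}
\#\Sigma\le C(p,\Omega)\,\|\phi\|.
\end{equation}
More precisely, $\Sigma=\emptyset$ if $\|\phi\|<1$, and in general $\#\Sigma\le C_1(n,p)\|\phi\|+C_2(p,\Omega)$.
\end{theorem}

The linear growth is attained along the multiples of \emph{every} datum $\phi$ without atoms. If $\Sigma_k$ is the singular set of a minimizer with datum $k\phi$, $k\in\mathbb N$, then
\begin{equation}\label{twosided}
\|\phi\|\le\liminf_{k\to\infty}\frac{\#\Sigma_k}{k}\le\limsup_{k\to\infty}\frac{\#\Sigma_k}{k}\le C_1(n,p)\,\|\phi\|.
\end{equation}
For data of finite energy but infinite total variation, $\Sigma$ can be infinite (Remark \ref{rmk:infinite}).

The second theorem describes the behavior at the boundary.

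\begin{theorem}\label{bdrythm}
Let $\Omega$ be Lipschitz, let $\phi$ have no atoms (for instance $\phi\in L^1(\partial\Omega)$), and let $X$ be a minimizer of \eqref{minpb}.
\begin{enumerate}
\item The set $\Sigma$ is finite, $X$ is locally H\"older continuous in $\Omega\setminus\Sigma$, and $\Div X+\phi=\sum_{a\in\Sigma}\pm\delta_a$ in $\R^n$. In particular $X\cdot\nu=\phi$ on $\partial\Omega$ in the usual weak sense.
\item For every $s>1$ we have $\#\Sigma\le C(p,s,\Omega)\|\phi\|_{L^s(\partial\Omega)}$.
\item If $\Omega$ is of class $C^{1,\alpha}$ and $\phi\in C^{0,\alpha}(\partial\Omega)$ for some $\alpha>0$, then $X$ is locally H\"older continuous on $\overline\Omega\setminus\Sigma$.
\end{enumerate}
\end{theorem}

The proof of \eqref{linlaw} also covers Lipschitz domains with small local Lipschitz constants. We do not know whether \eqref{linlaw} holds in all Lipschitz domains, and we do not determine the best constant $C_1$.

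Finally, we remove minimality from the interior theorem. Let
\[
T_X:=p|X|^{p-2}X\otimes X-(p-1)|X|^p\,\mathrm{Id}.
\]
We call $X\in L^p_{loc}(G,\R^n)$ \emph{stationary} if $\Div X$ is integral and $\Div T_X=0$ in $G$. This is the notion used in \cite{P}: the energy is critical under deformations of the domain.

\begin{theorem}\label{statthm}
If $X$ is stationary in $G$, then $\Div X=\sum_{a\in\Sigma}k_a\delta_a$, where $\Sigma$ is locally finite in $G$ and $k_a\in\Z\setminus\{0\}$. If $X$ also solves the Euler equation $\curl(|X|^{p-2}X)=0$, then it is locally H\"older continuous in $G\setminus\Sigma$.
\end{theorem}

The Euler equation is needed for the last assertion, since $(\cos\vartheta(x_3),\sin\vartheta(x_3),0)$ is stationary in $\R^3$ for every measurable $\vartheta$.

\subsection{Earlier work on weak $U(1)$-bundles}
For $n=3$, vector fields with integer fluxes are the curvatures of the weak $U(1)$-bundles of Kessel and Rivi\`ere \cite{KR}, and the fluxes are first Chern numbers. The strong density of fields with finitely many singularities was stated in \cite{KR}; a complete proof is in \cite{C}. Petrache and Rivi\`ere \cite{PR} proved that the class is weakly closed, and Caniato and Gaia \cite{CG} extended both theorems to all dimensions. The boundary condition comes from \cite{P2}. For the nonabelian problem in dimension five see \cite{PR2}.

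The closest work to ours is \cite{P}. Boundary regularity is postponed to a later paper both there and in \cite{P2}, and we know of no subsequent treatment. It is also pointed out in \cite{P} that the dimension reduction performed there applies only to minimizers. For $n=2$ our fields are rotated gradients of circle-valued maps \cite{P1}, so in that dimension the interior statements overlap with the theory of $p$-harmonic maps \cite{HLW,NVV}.

\subsection{Comparison with harmonic maps and outline of the paper}
The model for Theorem \ref{mainthm} is the theorem of Almgren and Lieb \cite{AL}, extended in \cite{MMS}. It bounds the number of singularities of a minimizing harmonic map $B^3\to S^2$ linearly by the Dirichlet energy of its boundary values. If one thinks of $X$ as the pullback of the area form of $S^2$, then $\int|\phi|$ corresponds to a smaller quantity, the area covered by the boundary map. Almgren and Lieb showed that this area does not control the number of singularities of harmonic maps. In our problem it does.

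From \cite{AL} we take the general plan: separate the singularities, show that each requires a definite amount of boundary data, and study data concentrated near one point. Two ingredients are specific to the present problem.
\begin{itemize}
\item The energy in a ball of radius $R$ grows more slowly than $R$. A minimizer with zero boundary flux above a Lipschitz graph can therefore be pushed away from the boundary at no cost, and this forces it to vanish. Cheap translations at large scales are used in a different context in \cite{SV}.
\item Near a concentrated datum we do not exclude singularities. We show instead that, as the scale increases past them, the modulus of the flux through half-spheres goes from below $\frac12$ to above $\frac12$. This cannot happen twice unless more boundary flux is supplied in between.
\end{itemize}

Section \ref{sec:ereg} contains the $\epsilon$-regularity results and the proof of Theorem \ref{statthm}. Compactness is proved in Section \ref{sec:comp}, and the possible limits are studied in Section \ref{sec:liou}. Theorems \ref{mainthm} and \ref{bdrythm} are proved in Section \ref{sec:reg}. Section \ref{sec:bdry} compares Definition \ref{def:class} with the setting of \cite{P}.

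We use the notation
\[
q=\frac p{p-1}>n,\qquad \beta=n-(n-1)p\in\,]0,1[,\qquad V(x)=\frac{x}{|S^{n-1}|\,|x|^n},\qquad H=\{x_n>0\},
\]
\[
X_{a,r}(x)=r^{n-1}X(a+rx),\qquad \Theta_X(a,r)=r^{-\beta}\int_{B_r(a)}|X|^p=\int_{B_1}|X_{a,r}|^p .
\]
Thus $\Div V=\delta_0$. The rescaling preserves fluxes, and hence the total variation of boundary data. An \emph{$L$-graph domain} is a set $\Omega_g=\{x_n>g(x')\}$ with $g:\R^{n-1}\to\R$ an $L$-Lipschitz function. All constants may depend on $n$ and $p$.

\section{The $\epsilon$-regularity theorems}\label{sec:ereg}

We prove two criteria for the absence of singularities. The first one is interior and does not require minimality.

\begin{theorem}[$\epsilon$-regularity]\label{ereg}
There is $\epsilon_0>0$ such that, if $X$ is stationary in $G$, $B_r(a)\Subset G$ and $\Theta_X(a,r)<\epsilon_0$, then $\Div X=0$ in $B_{r/2}(a)$.
\end{theorem}

The second one, Proposition \ref{smallflux}, concerns minimizers and also applies at the boundary.

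\subsection{Limits and slices of integral distributions}
For a ball $B$ let $\|\mu\|_B:=\sup\{\langle\mu,\zeta\rangle:\zeta\in C_c^\infty(B),\ |\nabla\zeta|\le1\}$.

\begin{lemma}\label{closure}
If the $\mu_j$ are dipole sums and $\|\mu_j-\mu\|_B\to0$, then $\mu$ agrees on $B$ with a dipole sum.
\end{lemma}

\begin{proof}
Truncating the $\mu_j$ and taking differences, we write $\mu=\sum_j\sigma_j$ on $B$, with finite dipole sums $\sigma_j$ and $\sum_j\|\sigma_j\|_B<\infty$. By the duality formula for minimal connections \cite{BCL}, with connections to $\partial B$ allowed, $\sigma_j$ agrees on $B$ with a finite dipole sum for which $\sum|P_i-N_i|=\|\sigma_j\|_B$. We add these sums.
\end{proof}

\begin{lemma}\label{slice}
Let $X\in L^1_{loc}(G,\R^n)$, let $\phi$ be a finite signed measure on $G$, and suppose that $\mu=\Div X+\phi$ is integral. Let $f\ge0$ be Lipschitz with support in a ball $B\Subset G$. For $t>0$ put
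\[
U_t=\{f>t\},\qquad\psi_t=\phi\res U_t-\Big(X\cdot\frac{\nabla f}{|\nabla f|}\Big)\Ha^{n-1}\res\{f=t\},\qquad\mu_t=\Div(1_{U_t}X)+\psi_t .
\]
For almost every $t$, the distribution $\mu_t$ is a dipole sum plus a finite integer combination of Dirac masses, with all points in $U_t$. In particular $\mu_t$ is integral in $\R^n$ and $\psi_t(\R^n)\in\Z$.
\end{lemma}

\begin{proof}
Let $\mu=\sum_i(\delta_{P_i}-\delta_{N_i})$ on $B$. By mollification, this identity can be tested with Lipschitz functions supported in $B$. We use $\zeta\,\chi(f)$, where $\zeta\in C_c^1(\R^n)$, $\chi(0)=0$ and $\chi'\in C_c(]0,\infty[)$. The coarea formula gives
\[
\int\chi'(t)\langle\mu_t,\zeta\rangle\,dt=\int\chi'(t)\sum_i\big[(1_{U_t}\zeta)(P_i)-(1_{U_t}\zeta)(N_i)\big]dt .
\]
Fubini's theorem applies because the $i$-th bracket has $L^1(dt)$-norm at most $C|P_i-N_i|$. For the same reason, for almost every $t$ only finitely many pairs have exactly one point in $U_t$. We conclude by letting $\zeta$ vary in a countable dense set.
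\end{proof}

We call $(U_t,\psi_t)$ a \emph{slice} of $X$ when the conclusion of the lemma holds. In particular, almost every ball $B_s(x)\Subset G$ with a given center gives a slice, and then $\|\psi\|\le\|\phi\|+\int_{\partial B_s(x)}|X|$.

\subsection{Local minimizers, stationarity and monotonicity}

\begin{definition}
A \emph{variation} is a compactly supported $D\in L^p(\R^n,\R^n)$ whose divergence is integral in $\R^n$. Let $G,\Omega$ be open and let $\phi$ be a finite signed measure on $G\cap\partial\Omega$. We write $X\in\M(G,\Omega,\phi)$ if $X\in L^p_{loc}(G,\R^n)$ vanishes outside $\Omega$, the distribution $\mu=\Div X+\phi$ is integral in $G$, and
\[
\int\big(|X+D|^p-|X|^p\big)\ge0
\]
for all variations $D$ supported in $G$ and vanishing outside $\Omega$. The points of $\spt\mu\subset G\cap\overline\Omega$ are the \emph{charges} of $X$. We put $\M(G):=\M(G,\R^n,0)$.
\end{definition}

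A minimizer of \eqref{minpb} belongs to $\M(G,\Omega,\phi\res G)$ for every $G$. An element of $\M(G,\Omega,\phi)$ restricts to an element of $\M(G\cap\Omega)$. If $(U,\psi)$ is a slice of $X\in\M(G,\Omega,\phi)$, then using $D=Y-1_UX$ we see that
\begin{equation}\label{compare}
\int_U|X|^p\le\int|Y|^p\quad\text{if $Y=0$ outside $U\cap\Omega$ and $\Div Y+\psi$ is integral in $\R^n$.}
\end{equation}

Let $\Div X$ be integral in $G$, and let $\Phi$ be a diffeomorphism equal to the identity outside a compact subset of a ball $B\Subset G$. Define $\Phi_\#X=(D\Phi\,X/\det D\Phi)\circ\Phi^{-1}$. Since $\langle\Div\Phi_\#X,\zeta\rangle=\langle\Div X,\zeta\circ\Phi\rangle$, the difference $\Phi_\#X-X$ is a variation. Moreover
\begin{equation}\label{push}
\int_B|\Phi_\#X|^p=\int_B|D\Phi\,X|^p(\det D\Phi)^{1-p}.
\end{equation}
For $\Phi=\mathrm{id}+t\xi$, the derivative of \eqref{push} at $t=0$ is $\int T_X:D\xi$. By a partition of unity, every $X\in\M(G)$ is therefore stationary. Smooth compactly supported divergence-free fields are also variations. Hence every $X\in\M(G)$ satisfies
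\begin{equation}\label{euler}
|X|^{p-2}X=\nabla u,\quad\text{that is}\quad X=|\nabla u|^{q-2}\nabla u,\qquad u\in W^{1,q}_{loc}(G).
\end{equation}
If \eqref{euler} holds in $B_1$ and $\Div X=0$ there, then $u$ is $q$-harmonic. The interior $C^{1,\alpha}$ estimate \cite{U,E} then gives, for some $\alpha_0>0$,
\begin{equation}\label{holder}
\|X\|_{C^{0,\alpha_0}(B_{1/2})}\le C\|X\|_{L^p(B_1)}.
\end{equation}

Let $X^\top$ be the component of $X$ orthogonal to $x-a$, and put $\rho=|x-a|$. For $\xi=\chi(\rho)(x-a)$ we have
\[
T_X:D\xi=\beta\chi|X|^p+\rho\chi'\big(|X|^p-p|X|^{p-2}|X^\top|^2\big).
\]
For stationary $X$ this yields the monotonicity formula of \cite{P}:
\begin{equation}\label{mono}
\Theta_X(a,R)-\Theta_X(a,r)=p\int_{B_R(a)\setminus B_r(a)}\rho^{-\beta}|X|^{p-2}|X^\top|^2,\qquad r<R .
\end{equation}

\subsection{Small flux excludes charges}
The threshold $1$ below was found in \cite{P}, by applying the max-flow/min-cut theorem to smooth approximants. We use the continuous form of that duality (compare \cite{St,ABL}), which needs no approximation and no regularity of $\Omega$.

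\begin{proposition}\label{smallflux}
If $(U,\psi)$ is a slice of $X\in\M(G,\Omega,\phi)$ and $\|\psi\|<1$, then $X$ has no charges in $U$.
\end{proposition}

\begin{proof}
Put $X'=1_UX$, $\mu'=\Div X'+\psi$ and $\theta=1-\|\psi\|>0$. The integer $\psi(\R^n)$ must vanish, so $|\psi(E)|\le(1-\theta)/2$ for every Borel set $E$. For $0\le\zeta\in C_c^\infty(\R^n)$ and $t>0$ let
\[
a(t)=\psi(\{\zeta>t\}),\qquad b(t)=\int_{\{\zeta=t\}}X'\cdot\frac{\nabla\zeta}{|\nabla\zeta|},\qquad k(t)=a(t)-b(t).
\]
By Lemma \ref{slice}, $k(t)\in\Z$ for almost every $t$. It follows that $|a+\theta k|\le|b|$. This is clear when $k=0$, and otherwise $|a|+\theta|k|\le|k|-|a|\le|b|$. Integrating in $t$ we get
\[
|\langle\psi+\theta\mu',\zeta\rangle|\le\int|X'||\nabla\zeta| .
\]
Neither side changes if we add to $\zeta$ a function which is constant near $\overline U$, so the inequality holds for all test functions.

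By the Hahn--Banach theorem there is a field $Z$ with $|Z|\le|X'|$ and $-\Div Z=\psi+\theta\mu'$. Then $Y=(Z+\theta X')/(1+\theta)$ satisfies $\Div Y+\psi=0$. Moreover $|Y|\le|X'|$, with strict inequality wherever $Z\ne X'$. By \eqref{compare} we must have $Z=X'$. Thus $Y=X'$ and $\mu'=0$. Finally, $\mu'=\Div X+\phi$ in $U$.
\end{proof}

\subsection{Proof of the $\epsilon$-regularity}

\begin{proof}[Proof of Theorem \ref{ereg}]
Let $B=B_{r/2}(a)$. By \eqref{mono} and H\"older's inequality,
\[
\int_{B_s(x)}|X|\le\epsilon s\qquad\text{for }x\in\overline B,\ s\le r/4,\qquad\text{where }\epsilon=C\epsilon_0^{1/p}.
\]
We choose $\epsilon_0$ so that $8\cdot9^n\epsilon<1$.

\textbf{Step 1: cutoff functions with small flux.} For small $h>0$ let $x_1,\dots,x_m$ be a maximal $h$-separated subset of $\overline B$. The set $I_i$ of radii $s\in\,]h,2h[$ with $\int_{\partial B_s(x_i)}|X|\le4\epsilon$ has measure at least $h/2$. Put
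\[
\chi_i(x)=|I_i|^{-1}\,\big|\{s\in I_i:\ s>|x-x_i|\}\big| .
\]
This function is $2/h$-Lipschitz, equals $1$ on $B_h(x_i)$, and vanishes outside $B_{2h}(x_i)$. For almost every $t\in\,]0,1[$ the set $\{\chi_i=t\}$ is a sphere with radius in $I_i$.

Let $f_0=0$ and $f_i=\max(\chi_1,\dots,\chi_i)$. By Lemma \ref{slice}, the flux $k_i(t)$ of $X$ through $\{f_i=t\}$ is an integer for almost every $t$. The functions $f_i$ and $f_{i-1}$ agree outside $\overline B_{2h}(x_i)$, and this ball meets at most $9^n$ of the spheres $\{\chi_j=t\}$. Hence $|k_i(t)-k_{i-1}(t)|\le8\cdot9^n\epsilon<1$. By induction $k_i=0$, and by the coarea formula $\int X\cdot\nabla f_i=0$ for all $i$.

\textbf{Step 2: approximation of a test function.} The functions $f_i-f_{i-1}$ form a partition of unity on $B$. They are $4/h$-Lipschitz and supported in the balls $\overline B_{2h}(x_i)$, which have bounded overlap. Given $\zeta\in C_c^\infty(B)$, the functions $\zeta_h=\sum_i\zeta(x_i)(f_i-f_{i-1})$ therefore converge uniformly to $\zeta$ as $h\to0$, with bounded gradients. So $\nabla\zeta_h\to\nabla\zeta$ weakly-$*$ in $L^\infty$, and $\int X\cdot\nabla\zeta=\lim\int X\cdot\nabla\zeta_h=0$.
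\end{proof}

\subsection{A consequence: stationary fields have isolated singularities}

\begin{proof}[Proof of Theorem \ref{statthm}]
Let $\Sigma=\spt\Div X$, and suppose that points $a_j\in\Sigma\setminus\{a\}$ converge to $a\in G$. Put $r_j=|a_j-a|$ and $X_j=X_{a,r_j}$. By \eqref{mono} we may assume that $|X_j|^pdx$ converges weakly-$*$ to a Radon measure $\lambda$ on $\R^n$, and that $(a_j-a)/r_j\to b\in S^{n-1}$. Theorem \ref{ereg} gives
\begin{equation}\label{lowdens}
\lambda(\overline B_s(b))\ge\epsilon_0s^\beta\qquad\text{for all }s>0 .
\end{equation}

Since $\Theta_X(a,r)$ has a limit as $r\to0$, formula \eqref{mono} and the Cauchy--Schwarz inequality show that $|X_j|^{p-1}|X_j^\top|\to0$ in $L^1_{loc}(\R^n\setminus\{0\})$. Hence, away from the origin, $T_{X_j}$ converges to $(p\,\hat x\otimes\hat x-(p-1)\mathrm{Id})\lambda$, where $\hat x=x/|x|$. This limit is divergence-free. We test it with $\xi=\zeta(x)Ax$, where $A$ is antisymmetric and $\zeta\in C_c^\infty(\R^n\setminus\{0\})$. As $\hat x\cdot D\xi\,\hat x=0$, we obtain $\int\nabla\zeta\cdot Ax\,d\lambda=0$. So $\lambda$ is invariant under rotations.

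Therefore \eqref{lowdens} holds at every point of $S^{n-1}$. Placing $c/s$ disjoint balls along a great circle gives $\lambda(B_2)\ge cs^{\beta-1}$ for all small $s$. This is impossible, so $\Sigma$ is locally finite.

Let $a\in\Sigma$, and let $\zeta$ be a test function supported near $a$ with $\zeta(a)=0$. Cutting $\zeta$ off at scale $r$ shows that $|\langle\Div X,\zeta\rangle|\le C\int_{B_r(a)}|X|\to0$. Thus $\Div X=k_a\delta_a$ near $a$, and $k_a\in\Z$ by Lemma \ref{slice}. The last assertion follows from \eqref{holder}.
\end{proof}

\section{Minimizers are strongly compact}\label{sec:comp}

The goal of this section is the following theorem, in which no energy bound is assumed.

\begin{theorem}\label{compact}
Let $X_j\in\M(G_j,\Omega_j,\phi_j)$, where $\|\phi_j\|\to0$ and every compact subset of the open set $G$ lies in $G_j$ for large $j$. Suppose that either $\Omega_j=\Omega=\R^n$, or $\Omega_j=\Omega_{g_j}$ and $\Omega=\Omega_g$ are $L$-graph domains with $g_j\to g$ locally uniformly. Then a subsequence converges in $L^1_{loc}(G)$ and in $L^p_{loc}(G\cap\Omega)$ to some $X\in\M(G,\Omega,0)$. If, along this subsequence, charges of $X_j$ accumulate at $a\in G\cap\Omega$, then $a$ is a charge of $X$.
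\end{theorem}

\subsection{A sublinear energy bound}
Large boundary data can be screened by charges. Put $\kappa=1-n/q$ and $\gamma=n/(n+\kappa)<1$.

\begin{lemma}\label{rounding}
Let $U$ be open with $\diam U\le\Lambda$, and suppose that Morrey's inequality
\[
|\zeta(x)-\zeta(y)|\le\Lambda|x-y|^\kappa\|\nabla\zeta\|_{L^q(U)}
\]
holds for all $x,y\in\overline U$ and $\zeta\in C_c^\infty(\R^n)$. Let $\psi$ be a finite signed measure on $\overline U$ with $\psi(\overline U)\in\Z$. Then there is a field $Y$, vanishing outside $U$, such that $\Div Y+\psi$ is integral in $\R^n$ and $\|Y\|_{L^p}\le C(\Lambda)(1+\|\psi\|)^\gamma$.
\end{lemma}

\begin{proof}
Let $h=(1+\|\psi\|)^{-1/(n+\kappa)}$. Split $\overline U$ into at most $Ch^{-n}$ Borel sets $E_i$ of diameter at most $h$, and pick $x_i\in E_i$. Rounding the partial sums of the numbers $\psi(E_i)$, we find integers $k_i$ with $|k_i-\psi(E_i)|\le1$ and $\sum k_i=\psi(\overline U)$. Then
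\[
\Big|\int\zeta\,d\psi-\sum_ik_i\zeta(x_i)\Big|\le C\big(\|\psi\|h^\kappa+h^{-n}\big)\|\nabla\zeta\|_{L^q(U)}\le C(1+\|\psi\|)^\gamma\|\nabla\zeta\|_{L^q(U)} .
\]
The Hahn--Banach theorem gives $Y$ with the stated norm and $\Div Y+\psi=\sum k_i\delta_{x_i}$.
\end{proof}

We now use a differential inequality, as Hardt, Kinderlehrer and Lin \cite{HKL} did for maps.

\begin{proposition}\label{energy}
Let $\Omega$ be $\R^n$ or an $L$-graph domain. If $X\in\M(B_{2r}(x),\Omega,\phi)$, then $\Theta_X(x,r)^{1/p}\le C(L)(1+\|\phi\|)^\gamma$.
\end{proposition}

\begin{proof}
By covering and scaling, it suffices to bound the $L^p$-norm of $X$ on $B_{1/(1+L)}(x)$ when $x\in\overline\Omega$ and $X\in\M(B_{3(1+L)}(x),\Omega,\phi)$. Let $\Psi(z)=(z',z_n-g(z'))$, or $\Psi=\mathrm{id}$ if $\Omega=\R^n$. Both $\Psi$ and $\Psi^{-1}$ are $(1+L)$-Lipschitz. Put $\rho(z)=|\Psi(z)-\Psi(x)|$. For $1<s<2$, the map $\Psi$ sends $\{\rho<s\}\cap\Omega$ onto a convex subset of $B_s(\Psi(x))$ which contains half of this ball. So Lemma \ref{rounding} applies to these sets with a uniform $\Lambda$.

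Let $M=1+\|\phi\|$ and $F(s)=\int_{\{\rho<s\}}|X||\nabla\rho|$, so that $F'(s)=\int_{\{\rho=s\}}|X|$. We slice with $f=(2-\rho)^+$ and use \eqref{compare}. For almost every $s\in\,]1,2[$ we get
\begin{equation}\label{ode}
F(s)\le C\|X\|_{L^p(\{\rho<s\})}\le C_0\big(M+F'(s)\big)^\gamma .
\end{equation}
If $F(3/2)\ge C_0(2M)^\gamma$, then $F'\ge\frac12(F/C_0)^{1/\gamma}$ on $]3/2,2[$. Since $1/\gamma>1$, integration gives $F(3/2)\le C$. Thus in all cases $F(3/2)\le CM$. We conclude by using \eqref{ode} at some $s\in\,]1,3/2[$ where $F'(s)\le CM$.
\end{proof}

\subsection{Proof of Theorem \ref{compact}}
We study the defect measure, in the spirit of \cite{Lin}. As for $p$-harmonic maps with $p\notin\mathbb N$ \cite{NVV}, it vanishes because it would have fractional dimension.

\begin{proof}
\textbf{Step 1: the concentration set.} By Proposition \ref{energy} we may assume that $X_j\rightharpoonup X$ in $L^p_{loc}(G)$. We may also assume that $|X_j|^pdx\rightharpoonup\lambda$ and $T_{X_j}dx\rightharpoonup\tau$ as measures on $G'=G\cap\Omega$. Then $\Div\tau=0$ and $\sum_i\tau_{ii}=\beta\lambda$. Let
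\[
S=\{x\in G':\ \lambda(\overline B_r(x))\ge\epsilon_0r^\beta\text{ whenever }\overline B_r(x)\subset G'\}.
\]
This set is closed in $G'$. By Vitali's covering lemma it has locally finite $\Ha^\beta$-measure, so $\Ha^1(S)=0$. By Theorem \ref{ereg} and \eqref{holder}, $X_j\to X$ locally uniformly in $G'\setminus S$.

\textbf{Step 2: no energy concentrates.} Fix $\eta\in C_c^\infty(G')$ and test $\Div\tau=0$ with $\chi(x_i)\eta(x)e_i$, where $\chi\in C_c^\infty(\R)$. We find
\[
\Big|\int\chi'(x_i)\,\eta\,d\tau_{ii}\Big|\le C_\eta\sup|\chi| .
\]
Thus the image of $\eta\tau_{ii}$ under $\pi_i(x)=x_i$ is given by a $BV$ density, and it vanishes on the null set $\pi_i(S)$. Since $\eta$ is arbitrary, the restriction of $\tau_{ii}$ to $\pi_i^{-1}(\pi_i(S))\supset S$ is zero. Summing over $i$ we get $\lambda(S)=0$.

Hence $\lambda=|X|^pdx$ and $X_j\to X$ in $L^p_{loc}(G')$. The lower bound $\Theta\ge\epsilon_0$ at charges passes to the limit. Since $X$ is locally bounded where $\Div X=0$ and \eqref{euler} holds, the assertion about charges follows once we know that $X\in\M(G')$.

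\textbf{Step 3: the limit is a minimizer.} The $X_j$ eventually vanish on each compact subset of $G\setminus\overline\Omega$, and $\partial\Omega$ is Lebesgue null. So $X_j\to X$ locally in measure, and hence in $L^1_{loc}(G)$. By Lemma \ref{closure}, $\Div X$ is integral in $G$.

Let $D$ be a variation supported in $G$ and vanishing outside $\Omega$. For suitable $t_j\to0$ the variations $D_j=D(\cdot-t_je_n)$ vanish outside $\Omega_j$. Thus $\int(|X_j+D_j|^p-|X_j|^p)\ge0$ for large $j$. The integrands converge in measure, and they are bounded by the equi-integrable functions $C(|X_j|^{p-1}|D_j|+|D_j|^p)$. In the limit, $\int(|X+D|^p-|X|^p)\ge0$.
\end{proof}

\section{Minimizers in unbounded domains}\label{sec:liou}

In this section $\eta\in C_c^\infty(B_2)$ is a fixed function with $0\le\eta\le1$ and $\eta=1$ on $B_1$.

\subsection{The whole space}
We first collect the interior facts needed later.

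\begin{lemma}\label{radial}
Let $G$ be $\R^n\setminus\{0\}$ or $H$. If $X\in\M(G)$ is radially directed, then $X=mV$ in $G$ for some $m\in\R$.
\end{lemma}

\begin{proof}
The sets $G\cap\partial B_r$ are connected, so the function $u$ in \eqref{euler} depends only on $|x|$. Thus $X=m(|x|)V$, and the set of charges is a union of sets $G\cap\partial B_r$. By Theorem \ref{statthm} it is empty, so $m$ is constant.
\end{proof}

\begin{proposition}\label{entire}
\begin{enumerate}
\item At each charge $a$ of a field $X\in\M(G)$ we have $k_a=\pm1$.
\item Every element of $\M(\R^n)$ is either $0$ or of the form $\pm V(\cdot-a)$.
\item There is $c_0>0$ such that, if $a$ is a charge of $X\in\M(B_r(a))$, then it is the only charge in $B_{c_0r}(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: multiple charges split.} Let $k\ge2$ and $V_t=(\mathrm{id}+t\eta e_n)_\#V$, with $t>0$ small. By convexity,
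\[
\big(1-\tfrac1k\big)|V|^p+\tfrac1k|V_t|^p-\big|\big(1-\tfrac1k\big)V+\tfrac1kV_t\big|^p\ge0 .
\]
On $B_t$ we have $V_t=V(\cdot-te_n)$. By scaling and strict convexity, the integral of the left side over $B_t$ equals $ct^\beta$ with $c>0$. Together with \eqref{push} this gives
\[
k^{-p}\int_{B_2}|kV+(V_t-V)|^p\le\int_{B_2}|V|^p+Ct-ct^\beta .
\]
Since $\beta<1$, the fields $\pm kV$ do not belong to $\M(\R^n)$.

\textbf{Step 2: tangent maps.} Let $a$ be a charge of $X\in\M(G)$. Let $r_j\to0$; if $G=\R^n$ we also allow $r_j\to\infty$. By Theorem \ref{compact}, a subsequence of $X_{a,r_j}$ converges in $L^p_{loc}$ to some $Y\in\M(\R^n)$. The function $\Theta_X(a,\cdot)$ is monotone, so $\Theta_Y(0,\cdot)$ is constant. By \eqref{mono} and Lemma \ref{radial}, $Y=kV$. Here $k\in\Z$ by Lemma \ref{slice}, and $|k|\le1$ by Step 1.

For $r_j\to0$ we have $k=k_a\neq0$. This proves (1), and shows that $\Theta_X(a,0+)=\int_{B_1}|V|^p$.

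\textbf{Step 3: conclusion.} Let $X\in\M(\R^n)$. If $a$ is a charge, Step 2 gives $\Theta_X(a,\infty)\le\Theta_X(a,0+)$. Then $X$ is radial about $a$, and so $X=\pm V(\cdot-a)$. If there are no charges, \eqref{holder} and Proposition \ref{energy} give $|X|\le CR^{1-n}$ for every $R$, so $X=0$. This proves (2). If (3) failed, rescaling by the distance between the two charges and applying Theorem \ref{compact} would produce an element of $\M(\R^n)$ with two charges.
\end{proof}

\subsection{Domains above a Lipschitz graph}

\begin{theorem}\label{liouville}
If $\Omega$ is an $L$-graph domain and $X\in\M(\R^n,\Omega,0)$, then $X=0$.
\end{theorem}

\begin{proof}
We show that $X\in\M(\R^n)$. As $X$ vanishes on an open set, Proposition \ref{entire}(2) then gives $X=0$.

Let $D$ be any variation, with no restriction on its support. Fix $t>0$ such that $\spt D+te_n\subset\Omega$. For large $R$ the map $\Phi(x)=x+t\eta(x/R)e_n$ is a diffeomorphism. It moves points upwards, so $\Phi(\Omega)\subset\Omega$. Therefore
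\[
\Phi_\#(X+D)-X=(\Phi_\#X-X)+D(\cdot-te_n)
\]
is a variation which vanishes outside $\Omega$. By minimality and \eqref{push},
\[
\int_{B_{2R}}|X|^p\le\Big(1+\frac{Ct}R\Big)\int_{B_{2R}}|X+D|^p .
\]
Proposition \ref{energy} now yields $\int(|X+D|^p-|X|^p)\ge-CtR^{-1}(R^\beta+\|D\|_{L^p}^p)$. The right side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{corollary}[boundary $\epsilon$-regularity]\label{bereg}
For each $L$ there is $\epsilon(L)\in\,]0,1[$ with the following property. If $\Omega$ is an $L$-graph domain, $y\in\partial\Omega$, $X\in\M(B_r(y),\Omega,\phi)$ and $\|\phi\|\le\epsilon(L)$, then $X$ has no charges in $B_{\epsilon(L)r}(y)$.
\end{corollary}

\begin{proof}
Otherwise, after rescaling, there are $X_j\in\M(B_j,\Omega_{g_j},\phi_j)$ with $g_j(0)=0$ and $\|\phi_j\|\le1/j$, each having a charge in $B_1$. We may assume that the $g_j$ converge locally uniformly. By Theorems \ref{compact} and \ref{liouville}, a subsequence of $X_j$ tends to $0$ in $L^1(B_2)$. For large $j$ there is then a slice $(B_s,\psi)$ of $X_j$ with $1<s<2$ and $\|\psi\|<1$. This contradicts Proposition \ref{smallflux}.
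\end{proof}

\subsection{The half-space with a point source}
We next consider the limits of data which concentrate at one point.

\begin{proposition}\label{source}
Let $Y\in\M(\R^n\setminus\{0\},H,0)$. Then $Y$ has finitely many charges, and they lie in $H$. Let $m_0(Y)$ and $m_\infty(Y)$ be the constant values of the flux of $Y$ through $\partial B_r$ for small and for large $r$. If $Y$ has at least one charge, then
\begin{equation}\label{half}
|m_0(Y)|<\tfrac12<|m_\infty(Y)| .
\end{equation}
\end{proposition}

\begin{proof}
Let $W=2\cdot1_HV$, so that $\Div W=\delta_0$.

\textbf{Step 1: if $mW\in\M(H)$ then $|m|<1$.} By Theorem \ref{liouville}, some variation $D$ vanishing outside $H$ strictly lowers the energy of $W$. After a small upward translation we may assume that $\spt D\subset H$. For $m\ge1$, convexity gives
\[
\int\big(|mW+D|^p-|mW|^p\big)\le m^{p-1}\int\big(|W+D|^p-|W|^p\big)<0 .
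\]
The case $m\le-1$ is symmetric.

\textbf{Step 2: monotonicity at the origin.} Applying Proposition \ref{energy} on dyadic annuli and summing, we get $\Theta_Y(0,r)\le C$ for all $r$. If $\xi\in C_c^\infty(\R^n\setminus\{0\},\R^n)$ is tangent to $\partial H$, then $\mathrm{id}+t\xi$ preserves $H$ for small $|t|$. By \eqref{push} and a partition of unity, $\int T_Y:D\xi=0$. This applies to $\xi=\chi(|x|)x$. We may also take $\chi$ constant near $0$, since a cutoff at scale $r$ produces an error of at most $C\int_{B_r}|Y|^p$. Hence \eqref{mono} holds for $Y$ with $a=0$.

\textbf{Step 3: the limits at zero and at infinity.} Let $r_j\to0$ or $r_j\to\infty$. By Theorem \ref{compact}, a subsequence of $Y_{0,r_j}$ converges. The limit is radial, by Step 2 and Fatou's lemma. By Lemma \ref{radial} and Step 1 it equals $mW$ with $|m|<1$.

By Corollary \ref{bereg}, the charges of $Y$ lie in a cone $\{x_n\ge c|x|\}$ with $c>0$. If their moduli $r_j$ tended to $0$ or to $\infty$, the limit $mW$ would have a charge in $H$, which it does not. So the charges lie in a compact subset of $H$, and by Theorem \ref{statthm} there are finitely many. Consequently $m_0$ and $m_\infty$ are well defined and $m_\infty-m_0\in\Z$. By the $L^1_{loc}$-convergence, the two limits are $m_0W$ and $m_\infty W$.

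\textbf{Step 4: comparison of the limits.} Let $u$ be the potential \eqref{euler} of $Y$ in $H$. Since $\Div Y=0$ across $\partial H\setminus\{0\}$, the even extension of $u$ is $q$-harmonic outside a finite set. By \eqref{holder}, $|Y(x)|\le C|x|^{1-n}$ for small and for large $|x|$. Dominated convergence and the bound $\Theta_Y\le C$ then give
\[
\Theta_Y(0,0+)=|m_0|^p\int_{B_1}|W|^p,\qquad\Theta_Y(0,\infty)=|m_\infty|^p\int_{B_1}|W|^p .
\]
If $Y$ has a charge, it is not radial, by Lemma \ref{radial}. Then \eqref{mono} gives $|m_0|<|m_\infty|<1$. Two such numbers differ by an integer only if they have opposite signs and $|m_0|+|m_\infty|=1$. This proves \eqref{half}.
\end{proof}

\section{The global regularity result}\label{sec:reg}

We write $d(a)=\dist(a,\partial\Omega)$. For a minimizer of \eqref{minpb}, Theorem \ref{statthm} gives the H\"older continuity in $\Omega\setminus\Sigma$, and Proposition \ref{entire}(3) gives
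\begin{equation}\label{sep}
|a-b|\ge c_0\,d(a)\qquad\text{for distinct }a,b\in\Sigma .
\end{equation}
Applying Proposition \ref{smallflux} to a ball containing $\overline\Omega$, we also see that
\begin{equation}\label{gap}
\Sigma=\emptyset\qquad\text{if }\|\phi\|<1 .
\end{equation}
Finally, by Corollary \ref{bereg} applied at a boundary point nearest to $a$, there are $d_0,\epsilon>0$ and $K\ge2$ such that
\begin{equation}\label{heavy}
|\phi|\big(B_{Kd(a)}(a)\big)>\epsilon\qquad\text{for all }a\in\Sigma\text{ with }d(a)\le d_0 .
\end{equation}
Here $d_0=d_0(p,\Omega)$, $\epsilon=\epsilon(L)$ and $K=1+2/\epsilon$, where $L$ bounds the local Lipschitz constants of $\partial\Omega$. By \eqref{sep}, at most $C(\Omega,d_0)$ points of $\Sigma$ have $d(a)>d_0$.

\subsection{Regularity up to the boundary}

\begin{proof}[Proof of Theorem \ref{bdrythm}]
(1) Since $\phi$ has no atoms, Corollary \ref{bereg} applies in a small ball around each boundary point. So the charges form a compact subset of $\Omega$. We conclude by Theorem \ref{statthm} and Proposition \ref{entire}(1).

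(2) Let $M\phi$ be the Hardy--Littlewood maximal function on $\partial\Omega$. Consider the points $a\in\Sigma$ with $d(a)\le d_0$ and $2^{-j-1}<d(a)\le2^{-j}$. By \eqref{heavy}, $M\phi\ge c2^{j(n-1)}$ on $\partial\Omega\cap B_{Kd(a)}(a)$. These sets have measure at least $c2^{-j(n-1)}$, and for fixed $j$ they have bounded overlap by \eqref{sep}. Hence
\[
\#\Sigma\le C+C\sum_j2^{j(n-1)}\Ha^{n-1}\big(\{M\phi\ge c2^{j(n-1)}\}\big)\le C+C\|M\phi\|_{L^1}\le C+C\|\phi\|_{L^s}.
\]
By \eqref{gap} the additive constant can be absorbed.

(3) Remove from $\Omega$ small disjoint closed balls around the points of $\Sigma$, and call the result $\Omega'$. The potential $u$ of \eqref{euler} lies in $W^{1,q}(\Omega)$, so it is bounded. It is $q$-harmonic in $\Omega'$. Its conormal derivative $|\nabla u|^{q-2}\partial_\nu u$ equals $\phi$ on $\partial\Omega$ and is H\"older continuous on the small spheres. By Lieberman's theorem \cite[Theorem 2]{Lie}, a bounded weak solution of such a problem, with H\"older data in a $C^{1,\alpha}$ domain, has a H\"older continuous gradient up to the boundary.
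\end{proof}

\subsection{Annuli with little boundary flux}
The point of the next proposition is that the ratio $R/\rho$ is arbitrary, and that nothing is assumed on the data inside $B_\rho(y)$.

\begin{proposition}\label{neck}
There is $\delta=\delta(n,p)\in\,]0,\epsilon(1)]$ with the following property. Let $\Omega$ be a $\delta$-graph domain, $y\in\partial\Omega$, $0<\rho<R$ and $A=\{\rho<|x-y|<R\}$. If $X\in\M(A,\Omega,\phi)$ and $\|\phi\|\le\delta$, then $X$ has at most $1/\delta$ charges in $\{\rho/\delta\le|x-y|\le\delta R\}$.
\end{proposition}

\begin{proof}
Suppose that for every large $j$ the statement with $\delta=1/j$ fails for some $X_j\in\M(A_j,\Omega_j,\phi_j)$, with $y=0$. Let $S_j$ be the set of charges in $\{j\rho_j\le|x|\le R_j/j\}$, so that $\#S_j>j$.

\textbf{Step 1: each scale contains boundedly many charges.} There is $c>0$ such that
\begin{equation}\label{cone}
\dist(a,\partial\Omega_j)\ge c|a|\qquad\text{for all }a\in S_j\text{ and all large }j .
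\end{equation}
Indeed, if $z\in\partial\Omega_j$ and $|a-z|<|a|/4$, then $B_{|a|/2}(z)\subset A_j$, and Corollary \ref{bereg} gives $|a-z|\ge\epsilon(1)|a|/2$. By \eqref{cone} and Proposition \ref{entire}(3), each annulus $B_{2r}\setminus B_r$ contains at most $C$ points of $S_j$. In particular $S_j$ is finite.

\textbf{Step 2: two consecutive groups of charges.} Let $a_j\in S_j$ have the least modulus. By Theorem \ref{compact}, along a subsequence $(X_j)_{0,|a_j|}$ converges to some $Y\in\M(\R^n\setminus\{0\},H,0)$. By \eqref{cone}, $Y$ has a charge on the unit sphere. Choose $\Lambda$ such that all the charges of $Y$ lie in $B_\Lambda$.

Since $\#S_j\to\infty$, Step 1 shows that for large $j$ the set $S_j\setminus B_{\Lambda|a_j|}$ is not empty. Let $b_j$ be a point of least modulus in it. Then $|b_j|/|a_j|\to\infty$, because otherwise $Y$ would have a charge outside $B_\Lambda$. Along a further subsequence, $(X_j)_{0,|b_j|}$ converges to some $Z\in\M(\R^n\setminus\{0\},H,0)$, which again has a charge on the unit sphere.

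\textbf{Step 3: conservation of the flux.} By the choice of $b_j$,
\[
\Div X_j=-\phi_j\qquad\text{in }\{\Lambda|a_j|<|x|<|b_j|\}.
\]
In particular $Z$ has no charges in $B_1\setminus\{0\}$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty[$. We test the last equation with
\[
\chi\Big(\frac{|x|}{|b_j|}\Big)-\chi\Big(\frac{|x|}{4\Lambda|a_j|}\Big).
\]
Since $\|\phi_j\|\to0$, in the limit we obtain $m_0(Z)=m_\infty(Y)$. But \eqref{half} gives $|m_0(Z)|<\frac12<|m_\infty(Y)|$, a contradiction.
\end{proof}

\subsection{Counting the singularities}

\begin{lemma}\label{tree}
Let $\sigma$ be a finite positive measure, $\delta>0$ and $J\ge2$. Let $\mathcal F$ be a finite family of Borel sets, any two of which are nested or disjoint. Suppose that $\sigma(Q)\ge\delta$ for all $Q\in\mathcal F$, and that $\sigma(Q_J\setminus Q_1)\ge\delta$ for every chain $Q_1\subsetneq\dots\subsetneq Q_J$ in $\mathcal F$. Then $\#\mathcal F\le5J\|\sigma\|/\delta$.
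\end{lemma}

\begin{proof}
Let $M=\|\sigma\|/\delta$. Inclusion makes $\mathcal F$ a forest. Its leaves are disjoint, so there are at most $M$ of them. Hence at most $M$ vertices have two or more children. The remaining vertices have exactly one child. They form at most $2M$ maximal chains, because each such chain lies directly above a different vertex of one of the first two kinds.

Cut each chain into blocks of $J$ consecutive vertices and a remainder of fewer than $J$ vertices. A descendant of the top $Q_J$ of a block either belongs to that block or is contained in its bottom $Q_1$. So the sets $Q_J\setminus Q_1$ of different blocks are disjoint, and there are at most $M$ blocks. Altogether $\#\mathcal F\le2M+2MJ+MJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\delta$ be as in Proposition \ref{neck}, and let $\sigma=|\phi|$. Since $\Omega$ is of class $C^1$, \eqref{heavy} holds with $\epsilon=\epsilon(1)\ge\delta$ and $K=K(n,p)$. Decreasing $d_0$, we may also assume that in each ball $B_{d_0}(y)$ with $y\in\partial\Omega$, the set $\Omega$ agrees with a rotated $\delta$-graph domain. In view of \eqref{gap}, it suffices to prove that $\#\Sigma'\le C(n,p)\|\phi\|$ for every finite set $\Sigma'\subset\Sigma\cap\{d\le d_0\}$.

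\textbf{Step 1: associating a cube to each singularity.} By the standard one-third shift, there are $3^n$ systems of half-open dyadic cubes such that every ball lies in a cube of comparable diameter from one of the systems. For each $a\in\Sigma'$ choose such a cube $Q(a)$ with
\[
B_{(K+2)d(a)}(a)\subset Q(a),\qquad\diam Q(a)\le K'd(a),\qquad K'=K'(n,p).
\]
By \eqref{sep}, a given cube is chosen by at most $C(n,p)$ points. By \eqref{heavy}, $\sigma(Q(a))>\delta$. It remains to verify the chain condition of Lemma \ref{tree}, with $J=J(n,p)$, for the chosen cubes from one system.

\textbf{Step 2: long chains require boundary flux.} Let $Q_1\subsetneq\dots\subsetneq Q_J$, with $Q_i=Q(a_i)$. Put $\rho=\diam Q_1$ and $R=d(a_J)$. The diameters at least double along the chain, so $\rho\le2^{1-J}K'R<R$ if $J$ is large.

If $Q_1$ does not meet $B_{KR}(a_J)$, then $\sigma(Q_J\setminus Q_1)>\delta$ by \eqref{heavy}. Otherwise pick $y\in Q_1\cap\partial\Omega$, which is possible because $\sigma(Q_1)>0$. Then $|y-a_J|\le(K+1)R$, and so
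\[
A:=\{\rho<|x-y|<R\}\subset Q_J\setminus Q_1 .
\]
The points $a_i$ are distinct and satisfy
\[
2^{i-1}\rho/K'\le d(a_i)\le|a_i-y|\le\diam Q_i\le2^{i-J}K'R .
\]
Hence all but at most $2\log_2(K'/\delta)+2$ of them lie in $\{\rho/\delta\le|x-y|\le\delta R\}$. If $J>1/\delta+2\log_2(K'/\delta)+2$, Proposition \ref{neck} forces $\sigma(A)>\delta$. This is the chain condition, and the theorem follows.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of \eqref{twosided}]
The upper bound follows from Theorem \ref{mainthm}. Let $X_k$ be a minimizer with datum $k\phi$, and put $\mu_k=\Div X_k+k\phi$. By Theorem \ref{bdrythm}, $\|\mu_k\|=\#\Sigma_k$. By Lemma \ref{rounding} with $U=\Omega$, we have $\|X_k\|_{L^p}=O(k^\gamma)=o(k)$. So $\mu_k/k\to\phi$ as distributions. The lower bound follows from the lower semicontinuity of the total variation.
\end{proof}

\begin{rmk}\label{rmk:infinite}
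Finite energy alone does not imply that $\Sigma$ is finite. Let $\Omega$ be a smooth bounded domain which agrees with $H$ in $B_1$. Choose disjoint balls $B_{2r_j}(y_j)\subset B_1$ with $y_j\in\partial H$ and $r_j=10^{-j}$, $j\ge1$. Let $\phi_0\ne0$ be a smooth function on $\partial H$, with mean zero and support in $B_{1/2}$. For a fixed $k$ put $\phi_j=kr_j^{1-n}\phi_0((\cdot-y_j)/r_j)$.

By Morrey's inequality and duality, $\phi_j=-\Div Y_j$, where $Y_j$ vanishes outside $\Omega$ and $\|Y_j\|_{L^p}\le Ckr_j^\kappa$. So $\phi=\sum_{j\ge1}\phi_j$ is a distribution, and Definition \ref{def:class} applied to it gives the class $\sum_jY_j+L^p_{\Z,0}(\Omega)$. This class is weakly closed (Lemma \ref{exists}), so it contains a minimizer $X$.

If $X$ has no charge in $B_{r_j}(y_j)$, then $\Div X_{y_j,r_j}=-k\phi_0$ in $B_1$, and Proposition \ref{energy} gives $k\le C(1+k)^\gamma$. Thus for large $k$ each of these balls contains a charge. By Corollary \ref{bereg} these charges lie in $\Omega$.
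\end{rmk}

\section{Existence and the boundary condition}\label{sec:bdry}

\subsection{Existence of minimizers}

\begin{lemma}\label{exists}
The class $L^p_{\Z,\phi}(\Omega)$ is nonempty and sequentially weakly closed. Hence \eqref{minpb} has a solution.
\end{lemma}

\begin{proof}
The class is nonempty by Lemma \ref{rounding}. We have $V*\phi\in L^p_{loc}(\R^n)$ and $\Div X+\phi=\Div(X+V*\phi)$. By \cite[Theorems 1.2, 1.3 and Corollary 1.1]{CG} (see \cite{PR} for $n=3$), the $L^p$-fields on a cube whose divergence is a dipole sum form a sequentially weakly closed set. We apply this to $X+V*\phi$ on arbitrarily large cubes.
\end{proof}

\subsection{Comparison with the slice distance}
Let $\Omega=B^3$ and $\phi\in L^p(S^2)$ with $\int\phi\in\Z$. For $X\in L^p(B^3,\R^3)$ put $h_r(\omega)=r^2X(r\omega)\cdot\omega$, which is defined for almost every $r$. The boundary condition in \cite{P,P2} is that $\mathbf d(h_r,\phi)\to0$ as $r\to1$ outside a null set of radii, where
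\[
\mathbf d(h,\phi)=\inf\Big\{\|v\|_{L^p(S^2)}:\ \phi-h=\Div_{S^2}v+\partial I+\sum_{i=1}^Nn_i\delta_{a_i}\Big\}.
\]
Here $v$ is a tangent field, $I$ is an integer rectifiable $1$-current of finite mass on $S^2$, $a_i\in S^2$ and $n_i\in\Z$.

\begin{proposition}
A field $X\in L^p(B^3,\R^3)$, extended by zero, belongs to $L^p_{\Z,\phi}(B^3)$ if and only if it has integer fluxes in $B^3$ and $\mathbf d(h_r,\phi)\to0$.
\end{proposition}

\begin{proof}
Suppose that $X$ has integer fluxes and $\mathbf d(h_r,\phi)\to0$. By the density theorem \cite{KR,C}, $X$ is an $L^p$-limit of fields whose divergence in $B^3$ is a finite integer combination of Dirac masses. By Lemma \ref{closure}, $\Div X$ is integral in $B^3$. Put $X_r=1_{B^3}X_{0,r}$. By Lemma \ref{slice}, $\Div X_r+h_r$ is integral in $\R^3$ for almost every $r$.

Write $\phi-h_r=\Div_{S^2}v_r+\sigma_r$, with $\|v_r\|_{L^p}\to0$ and $\sigma_r$ of the form $\partial I+\sum n_i\delta_{a_i}$. The current $I$ is a limit in mass of integral currents, so $\sigma_r$ is integral by Lemma \ref{closure}. For every ball $B$,
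\[
\big\|(\Div X+\phi)-(\Div X_r+h_r+\sigma_r)\big\|_B\le\|X-X_r\|_{L^1}+\|v_r\|_{L^1(S^2)}\to0 .
\]
By Lemma \ref{closure} again, $X\in L^p_{\Z,\phi}(B^3)$.

Conversely, let $X\in L^p_{\Z,\phi}(B^3)$. By Lemma \ref{slice} it has integer fluxes. We apply the same lemma to $f(x)=(\frac12-|1-|x||)^+$, whose superlevel sets are the annuli $U=\{r<|x|<2-r\}$. We test the resulting identity with a function equal to $\zeta(x/|x|)$ near $\overline U$. For almost every $r\in\,]\frac12,1[$ this gives
\[
\phi-h_r+\Div_{S^2}v_r=\sigma_r,\qquad v_r(\omega)=\int_r^1sX^\top(s\omega)\,ds,
\]
where $\sigma_r$ is a dipole sum on $S^2$ plus a finite integer combination of Dirac masses. Joining the two points of each dipole by a shortest arc puts $\sigma_r$ in the form $\partial I+\sum n_i\delta_{a_i}$. Hence $\mathbf d(h_r,\phi)\le\|v_r\|_{L^p(S^2)}\le C\|X\|_{L^p(B_1\setminus B_r)}\to0$.
\end{proof}

\end{document}
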